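\documentclass[a4paper,runningheads,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Deg}{\mathrm{\Delta}}
\newcommand{\Om}{\mathrm{\Omega}}
\newcommand{\Th}{\mathrm{\Theta}}
\newcommand{\Bin}{\{0,1\}}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\lca}{lca}
\newcommand{\heading}[1]{\subsubsection*{#1}}

\title{Near-Optimal Hitting Families \\ of Schedules for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A family of schedules for a partial order of events is $d$-hitting if every
admissible ordering of every $d$ events occurs in one of its members. For the
complete binary tree of height $h$ and fixed $d \ge 4$, the smallest size of
such a family was known to lie between $\Om(h)$ and $O(h^{d-1})$.

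We show that this size is $h^{d-2+o(1)}$. More generally, every tree with $n$
events and height $h$ has a $d$-hitting family of size
$h^{d-3+o(1)}(h+\log n)$, and for $n \ge h^{d-2}$ some tree needs
$\Om(h^{d-3}(h+\log n))$ schedules.

In two settings our bounds match up to a constant factor. If
$h^{d-2} \le n \le 2^{h^{1/7}}$, the worst-case size is $\Th(h^{d-2})$. And the
best hitting probability that a single random schedule can guarantee on trees
of height $h$ is $\Th(h^{-(d-2)})$. For the complete binary tree, a factor of
$2^{O(\sqrt{\log h})}$ remains between our bounds on the size.
\end{abstract}

\section{Introduction}

A test of an asynchronous program fixes the order in which its events are
handled. Some events must wait for others, as a callback waits for the handler
that registers it. The possible tests are therefore the linear extensions, or
\emph{schedules}, of a partial order, and there are far too many to run them
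all. Many concurrency bugs, however, appear as soon as a few particular events
occur in a particular order~\cite{PCT}. How many schedules are needed to find
every bug that involves $d$ events?

\heading{Hitting families for trees.}
Chistikov, Majumdar, and Niksic~\cite{CMN} formalized this question. They call
a family of schedules \emph{$d$-hitting} if it realizes every ordering of $d$
events that the partial order allows. For the complete binary tree of height
$h$ they showed that the optimal size is $2$ for $d=2$ and $\Th(h)$ for $d=3$.
For general fixed $d$ they constructed a family of size $O(h^{d-1})$ and proved
a lower bound of $\Om(h)$. This leaves the exponent of $h$ undetermined for
every $d \ge 4$.

\heading{Determining the exponent.}
We prove that the exponent is $d-2$: the optimal size lies between
\[
\Om(h^{d-2}) \qquad\text{and}\qquad O\bigl(2^{7\sqrt{\log h}}\, h^{d-2}\bigr).
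\]
For complete trees of outdegree $\Deg$, both bounds are multiplied by
$\log\Deg$. For arbitrary trees with $n$ events, the upper bound holds with
$h^{d-3}(h+\log n)$ in place of $h^{d-2}$.

The construction of~\cite{CMN} guesses the depths of the at most $d-1$ nodes at
which the $d$ events are separated from one another. We avoid guessing the
topmost of them. The two sides of that node must then be scheduled by
different rules, although we do not know where they part. This is a task for a
covering array with about $h$ symbols and $2^h$ columns. A random array would
cost an extra factor of $h$ and cancel the gain. We build one that costs only
$2^{O(\sqrt{\log h})}$.

One would like to remove this factor altogether. We do so for all trees with
$\log n \le h^{1/7}$, using a second, algebraic construction of covering
arrays. We also do so for the randomized version of the problem on all trees.
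We do not know whether it can be removed for the complete binary tree.

\heading{Related work.}
The closest work is~\cite{CMN}; see also Nik\v{s}i\'c's thesis~\cite{Niksic}.
We are not aware of a later improvement of either bound. Three of our steps
build on~\cite{CMN}. Lemma~\ref{l:patterns} is a reformulation of their pattern
construction, the two passes in Lemma~\ref{l:nonsplit} generalize their
construction for $d=3$, and the logarithm in Lemma~\ref{l:lower} comes from
their counting argument for antichains. Randomized schedulers with guarantees
are known for multithreaded programs~\cite{PCT} and for general partial
orders~\cite{PCTCP}. They use different notions of bug depth, and their
guarantees depend on the number of events.

For covering arrays of strength two with $v$ symbols and $k$ columns, random
choice gives $O(v^2\log(kv))$ rows. Gargano, K\"orner, and Vaccaro~\cite{GKV}
showed that $(v/2+o(1))\log k$ rows are optimal when $v$ is fixed and
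$k\to\infty$; see~\cite{DM} for an account of the known bounds. We need $v$ to
grow with $k$, and we have not found the bounds of Lemma~\ref{l:arrays} in the
literature. Our first array develops an idea from the work of Gargano et al.,
in which the first and the last difference of two sequences serve two
different purposes. To obtain many such extreme differences, we use points on
spheres, as in Behrend's construction~\cite{Behrend} and its application by
Ruzsa and Szemer\'edi~\cite{RS}. Section~\ref{s:tall} uses light edges in the
sense of Sleator and Tarjan~\cite{ST}.

\heading{Summary.}
Our results are the following:
\begin{itemize}
\item Optimal $d$-hitting families for complete binary trees have size
$h^{d-2+o(1)}$, with corresponding bounds for all outdegrees and for unbalanced
trees (Sections~\ref{s:trees} and~\ref{s:main}).
\item The $o(1)$ term disappears for trees that are tall compared with $\log n$
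(Section~\ref{s:tall}) and for random schedules (Section~\ref{s:random}).
\end{itemize}

\section{Schedules, trees, and covering arrays}

Throughout, $d\ge3$ is fixed, the constants in $O$, $\Om$, and $\Th$ depend
only on $d$, and logarithms are to base $2$. We write $[d]=\{1,\dots,d\}$.

\heading{Schedules.}
The elements of a finite partial order $P$ are called \emph{events}. A tuple
$(a_1,\dots,a_d)$ of distinct events is \emph{admissible} if $a_i<a_j$ implies
$i<j$. A schedule \emph{hits} the tuple if it lists $a_1,\dots,a_d$ in this
order. A family of schedules is \emph{$d$-hitting} if each admissible $d$-tuple
is hit by one of its members, and $\hit_d(P)$ is the least size of such a
family.

We say that $P$ \emph{contains} $Q$ if $Q$ is isomorphic to the restriction of
$P$ to a subset. Restricting schedules shows that then
$\hit_d(Q)\le\hit_d(P)$.

\heading{Trees.}
A rooted tree is ordered by ancestry, with the root as its least event. The
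root has depth $0$, and the \emph{height} is the largest depth. The complete
tree $\T^h_\Deg$ consists of all strings of length at most $h$ over $\Deg$
letters, ordered by the prefix relation. We write $\T^h=\Bin^{\le h}$ for the
binary case. The depth of a string $x$ is its length $|x|$, and the longest
common prefix of a set $A$ of strings is $\lca(A)$.

\heading{Covering arrays.}
A \emph{covering array} with $v$ symbols is a matrix over these symbols with
the following property: for any two distinct columns and any ordered pair of
symbols, some row has this pair in these columns. The following lemma is proved
in Appendix~\ref{a:arrays}.

\begin{lemma}
\label{l:arrays}
Let $v\ge2$ be a power of two and let $L\ge1$ be an integer. There is a
covering array with $v$ symbols and $2^L$ columns that has
\begin{enumerate}
\item[(a)] at most $16\,v^2\,2^{6\sqrt{\log v}}$ rows, if $L\le v$;
\item[(b)] at most $Cv^2$ rows, for an absolute constant $C$, if $L^5\le v$.
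\end{enumerate}
\end{lemma}

\section{Bounds on hitting families for trees}
\label{s:trees}

\subsection{Overview of the results}

\begin{theorem}
\label{th:complete}
For all $\Deg\ge2$ and $h\ge 2d$,
\[
\Om\bigl(h^{d-2}\log\Deg\bigr)\;\le\;\hit_d(\T^h_\Deg)\;\le\;
O\bigl(2^{7\sqrt{\log h}}\,h^{d-2}\log\Deg\bigr).
\]
\end{theorem}

\begin{theorem}
\label{th:general}
Consider trees $T$ with at most $n$ events and height at most $h$, where
$n\ge2$ and $h\ge1$.
\begin{enumerate}
\item[(a)] Every such tree has
$\hit_d(T)=O\bigl(2^{7\sqrt{\log h}}\,h^{d-3}(h+\log n)\bigr)$.
\item[(b)] If $\log n\le h^{1/7}$, then every such tree has
$\hit_d(T)=O(h^{d-2})$.
\item[(c)] If $h$ is large enough in terms of $d$ and $n\ge h^{d-2}$, then some
such tree has $\hit_d(T)=\Om\bigl(h^{d-3}(h+\log n)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:random}
Every tree of height at most $h$, where $h\ge1$, has a probability distribution
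on its schedules that hits each admissible $d$-tuple with probability
$\Om(h^{-(d-2)})$. For $\T^h$ with $h\ge d-1$, no distribution guarantees a
probability greater than $1/\binom{h-1}{d-2}$.
\end{theorem}

We prove all lower bounds in Subsection~\ref{s:lower}.
Subsection~\ref{s:warm} reduces the upper bounds to one kind of tuple, which
Sections~\ref{s:main}--\ref{s:random} then handle in three different ways.

\subsection{Lower bounds: $\Om(h^{d-2})$ schedules are necessary}
\label{s:lower}

For $m\ge1$ and $0\le k\le m$, let $\C_{k,m}$ be the tree of binary strings of
length at most $m$ all of whose proper prefixes have fewer than $k$ ones. Its
strings with exactly $k$ ones are called \emph{tips}. There are $\binom mk$
tips, and they are leaves. A non-leaf string $x$ is determined by the set
consisting of $|x|+1$ and the positions of its ones. This is a nonempty subset
of $[m]$ of size at most $k$, so $|\C_{k,m}|\le 2m^k+1$.

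\begin{lemma}
\label{l:lower}
Let a tree $T$ contain $\C_{k,m}$ together with an event $\dag$ that is
incomparable with every event of $\C_{k,m}$.
\begin{enumerate}
\item[(a)] If $k=d-2$, then $T$ has $\binom mk$ admissible $d$-tuples no two of
which are hit by the same schedule.
\item[(b)] If $k=d-3$ and each tip has $M\ge2$ pairwise incomparable
descendants in $T$, then $\hit_d(T)\ge\binom mk\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tip $x$ and $1\le i\le k$, let $x^{(i)}$ be the sibling of the prefix of
$x$ that ends with the $i$th one. The events $x,x^{(1)},\dots,x^{(k)},\dag$ are
pairwise incomparable. Say that a schedule \emph{exposes} $x$ if it puts $x$
before $\dag$ and all the $x^{(i)}$ after $\dag$.

No schedule exposes two tips $x\ne x'$. Indeed, at their first difference one
of them, say $x$, has a one and the other has a zero. Then $x^{(i)}\le x'$ for
some $i$, so a schedule that puts $x'$ before $\dag$ also puts $x^{(i)}$ before
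$\dag$.

For (a), take the tuples $(x,\dag,x^{(1)},\dots,x^{(k)})$. A schedule that hits
such a tuple exposes $x$.

For (b), fix a $d$-hitting family and a tip $x$. For any two distinct events
$y,y'$ among the $M$ given descendants of $x$, the tuple
$(y,\dag,y',x^{(1)},\dots,x^{(k)})$ is admissible, and a schedule that hits it
exposes $x$. Associate with $y$ the set of schedules in the family that expose
$x$ and put $y$ before $\dag$. These $M$ sets are distinct, so at least
$\log M$ schedules expose $x$. Now sum over the tips. \qed
\end{proof}

\heading{Lower bounds in Theorems~\ref{th:complete} and~\ref{th:random}.}
In a complete tree, place $\C_{k,m}$ at one child of the root and let $\dag$ be
another child. For Theorem~\ref{th:complete}, use part (b) with
$m=\lfloor(h-1)/2\rfloor$. Each tip has at least $\Deg^{(h-1)/2}$ leaves as
descendants, which gives the bound. For Theorem~\ref{th:random}, use part (a)
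with $m=h-1$. The hitting probabilities of the $\binom{h-1}{d-2}$ tuples add up
to at most $1$.

\heading{Proof of Theorem~\ref{th:general}(c).}
Put $m=\lfloor h/4\rfloor$, and take a root whose children are $\dag$ and the
root of $\C_{k,m}$. For $k=d-2$ this tree has at most $2m^{d-2}+3\le n$ events
and needs $\Om(h^{d-2})$ schedules.

For $k=d-3$, also give each tip $M=\lfloor n/(6m^k)\rfloor$ children. Since
$m^k\le n^{(d-3)/(d-2)}$, we have $\log M=\Om(\log n)$ for large $h$. The tree
has at most $6m^kM\le n$ events and needs $\Om(h^{d-3}\log n)$ schedules. One
of these two trees satisfies the claim. \qed

\subsection{Warm-up: Patterns and non-split tuples}
\label{s:warm}

A \emph{phase map} on a tree is a map $f$ into $[d]$ such that $x\le y$ implies
$f(x)\le f(y)$. Sorting the events by $f$, and then by depth, gives a schedule.
This schedule hits every tuple with $f(a_i)=i$ for all $i$.

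A \emph{request} is a set $A\subseteq\T^h$ together with an order-preserving
map $g\colon A\to[d]$. A phase map \emph{realizes} the request if it extends
$g$. Any subset of an admissible tuple is a request, with $g(a_i)=i$. If all
events of $A$ have the prefix $z$, then $z^{-1}A$ is the request obtained by
deleting this prefix.

\begin{lemma}[patterns]
\label{l:patterns}
For $2\le k\le d$ and every integer $w\ge1$, there is a set $\Pat_{k,w}$ of
$O(wh^{k-2})$ phase maps on $\T^h$ that realizes every request $A$ with $|A|=k$
and $|\lca(A)|<w$. In particular, $\Pat_k=\Pat_{k,h}$ has size $O(h^{k-1})$ and
realizes every request of size $k$.
\end{lemma}

\begin{proof}
Let $\Pat_0=\Pat_1$ be the set of constant maps, and use induction on $k$.
Choose $0\le l<\min(w,h)$ and $\mu\in[d]$. Choose $k_0,k_1\le k-1$ with
$k_0+k_1\in\{k-1,k\}$, and maps $f_0\in\Pat_{k_0}$ and $f_1\in\Pat_{k_1}$. Put
\[
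f(x)=\mu \quad\text{if } |x|\le l,\qquad
f(ujy)=\max(\mu,f_j(y)) \quad\text{if } |u|=l,\ j\in\Bin.
\]
This is a phase map. Let $\Pat_{k,w}$ consist of all maps obtained in this way.
There are $O(h^{k-2})$ pairs $(f_0,f_1)$, both when $k_0,k_1\ge1$ and when one
of $k_0,k_1$ is zero. This gives the size bound.

Given a request $(A,g)$, let $b=\lca(A)$ and let $A_j$ be the set of its events
with prefix $bj$. Take $l=|b|$, $\mu=\min g$, $k_j=|A_j|$, and $f_j$ realizing
$(bj)^{-1}A_j$. If $b\in A$, then $g(b)=\mu$. So $f$ realizes the request. \qed
\end{proof}

\heading{Gluing.}
Let $T\subseteq\T^h$ be closed under prefixes, let $Z\subseteq T$ be an
antichain, and let $f_z$ be a phase map on $\T^h$ for each $z\in Z$. To
\emph{glue} these maps, put $f(zy)=f_z(y)$ for $z\in Z$, and put $f(x)=1$ if
$x$ has no prefix in $Z$. The result is a phase map on $T$. If $f_z$ realizes
$z^{-1}A$, then $f$ realizes $A$.

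\begin{definition}[split tuple]
\label{d:split}
Let $b$ be the longest common prefix of a $d$-tuple in $\T^h$. The tuple is
\emph{split} if it does not contain $b$ and has at least two events with each
of the prefixes $b0$ and $b1$. We then call these two sets of events $A'$ and
$A''$, and write $b'=\lca(A')$, $b''=\lca(A'')$, $k'=|A'|$, and $k''=|A''|$.
The names are chosen so that $|b|<|b'|\le|b''|$.
\end{definition}

\begin{lemma}
\label{l:nonsplit}
There is a family of $O(h^{d-2})$ schedules for $\T^h$ that hits all admissible
$d$-tuples that are not split.
\end{lemma}

\begin{proof}
If $b$ belongs to the tuple, then $b=a_1$, and it precedes the other $d-1$
events in every schedule. The schedules given by $\Pat_{d-1}$ handle this case.

Otherwise there is a $j\in\Bin$ such that exactly one event $a_s$ has the
prefix $bj$. Let $R$ be the set of the other events, let $r=\lca(R)$, and let
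$l=|r|>|b|$. Choose a map in $\Pat_{d-1,1}$ that realizes $r^{-1}R$, and glue
copies of it at all events of depth $l$. The resulting map $f$ has $f(a_i)=i$
for $i\ne s$. Let $\pi(x)$ be the prefix of $x$ of length $\min(l,|x|)$.

We schedule the tree in two passes. The first pass consists of the events with
$|x|<l$ or $f(x)<s$; this set is closed under prefixes. The second pass
consists of the rest. Within each pass, sort by the position of $\pi(x)$ in a
depth-first preorder, then by $f(x)$, and then by $|x|$. The preorder for the
first pass always visits child $j$ last, and the preorder for the second pass
always visits child $j$ first. The result is a schedule.

The events of $R$ all have $\pi(a_i)=r$. They therefore appear in the required
order, in the first pass for $i<s$ and in the second pass for $i>s$. The string
$\pi(a_s)$ has the prefix $bj$, while $r$ extends the other child of $b$. So if
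$a_s$ is in the first pass, it follows the events of $R$ in that pass. If it is
in the second pass, it precedes the events of $R$ in that pass. In both cases
the tuple is hit.

The schedule depends only on $l$, $s$, $j$, and the chosen map. There are
$O(h\cdot h^{d-3})$ such choices. \qed
\end{proof}

\section{$d$-hitting families of size $h^{d-2+o(1)}$}
\label{s:main}

We first treat complete binary trees, for which the construction is explicit.

\begin{proposition}
\label{p:binary}
For all $h\ge1$, we have
$\hit_d(\T^h)=O\bigl(2^{7\sqrt{\log h}}\,h^{d-2}\bigr)$.
\end{proposition}

By Lemma~\ref{l:nonsplit}, only split tuples remain. We cut the tree at a depth
$m$ between $|b|$ and $|b'|$, and let a covering array assign patterns to the
subtrees rooted at that depth.

\begin{lemma}
\label{l:cut}
Let $T\subseteq\T^h$ be closed under prefixes, let $1\le m,w\le h$, and let
$\chi$ map the events of $T$ of depth $m$ to $\Bin^L$. Suppose that there is a
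covering array with $2w$ symbols, $2^L$ columns, and at most $Kw^2$ rows. Then
$O(Kwh^{d-3})$ schedules hit all admissible split tuples in $T$ such that
\begin{enumerate}
\item[(i)] $|b|<m\le|b'|<m+w$, and
\item[(ii)] the prefixes $z'$ and $z''$ of length $m$ of $b'$ and $b''$ satisfy
$\chi(z')\ne\chi(z'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k',k''\ge2$ with $k'+k''=d$; there are $O(1)$ choices. Divide
$\Pat_{k',w}$ into $O(h^{k'-2})$ nonempty groups of at most $w$ maps. Since
$w\le h^{k''-1}$, we can also divide $\Pat_{k''}$ into $O(h^{k''-1}/w)$ such
groups.

For each pair of groups, one of each kind, label the $2w$ symbols with the maps
in these groups so that every map is used. Index the columns by $\Bin^L$. For
each row, glue at every event $z$ of depth $m$ the map that the row has in
column $\chi(z)$. The total number of phase maps is
\[
O\bigl(h^{k'-2}\cdot (h^{k''-1}/w)\cdot Kw^2\bigr)=O(Kwh^{d-3}).
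\]

Consider a tuple as in the statement. By (i), the request $(z')^{-1}A'$ is
realized by some $f'\in\Pat_{k',w}$. The request $(z'')^{-1}A''$ is realized by
some $f''\in\Pat_{k''}$. Take the pair of groups containing $f'$ and $f''$. By
(ii), some row places $f'$ at $z'$ and $f''$ at $z''$. The glued map has
$f(a_i)=i$ for all $i$. \qed
\end{proof}

\heading{Proof of Proposition~\ref{p:binary}.}
For $1\le m\le h$, let $w(m)$ be the largest power of two dividing $m$. Apply
Lemma~\ref{l:cut} with $L=w=w(m)$, letting $\chi(z)$ be the last $w$ bits of
$z$. By Lemma~\ref{l:arrays}(a), we may take $K=O(2^{6\sqrt{\log h}})$. Since
$\sum_{m\le h}w(m)\le h(1+\log h)$, the number of schedules over all $m$ is
\[
O\bigl(2^{6\sqrt{\log h}}(1+\log h)\,h^{d-2}\bigr)
=O\bigl(2^{7\sqrt{\log h}}\,h^{d-2}\bigr).
\]

Given an admissible split tuple, choose $m$ in the interval $(|b|,|b'|]$ so
that $w=w(m)$ is as large as possible. Both $m-w$ and $m+w$ are multiples of
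$2w$, so neither lies in this interval. Thus
\[
m-w\le|b|<m\le|b'|<m+w,
\]
which gives (i). The strings $z'$ and $z''$ differ in position $|b|+1$, which
is among their last $w$ positions. This gives (ii). \qed

\heading{Other trees.}
Two reductions, proved in Appendix~\ref{a:reductions}, extend the bound to all
trees.

\begin{lemma}
\label{l:degree}
Let $c=\lceil2\log d\rceil$ and $\Deg\ge2$.
\begin{enumerate}
\item[(a)] $\hit_d(\T^h_\Deg)\le\lceil d^2\log\Deg\rceil\cdot\hit_d(\T^{ch})$.
\item[(b)] If a random schedule for $\T^{ch}$ hits each admissible $d$-tuple
with probability at least $p$, then some random schedule for $\T^h_\Deg$ does
so with probability at least $p/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{l:kraft}
Let $\Deg\ge2$. Every tree with at most $n$ events and height at most $h$ is
contained in $\T^{h'}_\Deg$, where $h'=\lfloor h+\log n/\log\Deg\rfloor$.
\end{lemma}

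Multiplying $h$ by a constant changes $2^{7\sqrt{\log h}}$ by at most a
constant factor. So Proposition~\ref{p:binary} and Lemma~\ref{l:degree}(a) give
the upper bound of Theorem~\ref{th:complete}, in fact for all $h\ge1$. For
Theorem~\ref{th:general}(a), take $\Deg=\lceil n^{1/h}\rceil$. By
Lemma~\ref{l:kraft} the tree is contained in $\T^{2h}_\Deg$, and
$\log\Deg\le1+(\log n)/h$. The bound follows.

\begin{remark}
For $d=3$ there are no split tuples, so the factor $2^{7\sqrt{\log h}}$ can be
dropped. Every tree thus has a $3$-hitting family of size $O(h+\log n)$.
\end{remark}

\section{$d$-hitting families of size $O(h^{d-2})$ for tall trees}
\label{s:tall}

\begin{proposition}
\label{p:tall}
Let $h,L\ge1$ be integers, and let $T\subseteq\T^h$ be closed under prefixes
and have at most $2^L$ leaves. Then $\hit_d(T)=O(h^{d-2}+L^7h^{d-3})$.
\end{proposition}

This implies Theorem~\ref{th:general}(b). Indeed, if $\log n\le h^{1/7}$, then
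Lemma~\ref{l:kraft} embeds the given tree in $\T^{2h}$. The set of prefixes of
the image has at most $n$ leaves, and we can take
$L=\lceil\log n\rceil\le2h^{1/7}$.

\begin{proof}
Again only split tuples remain. Let $w$ be the least power of two with
$w\ge L^5$. Note that every antichain in $T$ has at most $2^L$ events.

Call a non-root event \emph{light} if its subtree has at most half as many
leaves as the subtree of its parent. A path from the root contains at most $L$
light events, and of any two siblings at least one is light. Call $x$
\emph{marked} if it has a light prefix $y$ with $|x|-|y|<w$. A path from the
root contains at most $Lw$ marked events. The following three cases cover all
split tuples.

\smallskip\noindent\emph{Case 1: $|b'|-|b|\ge w$.}
Then $w\le h$, and $m=w\lfloor|b'|/w\rfloor$ satisfies condition (i) of
Lemma~\ref{l:cut}. Apply that lemma to every positive multiple $m\le h$ of $w$,
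with an injective map $\chi$ into $\Bin^L$. By Lemma~\ref{l:arrays}(b), we may
take $K=O(1)$. This uses $(h/w)\cdot O(wh^{d-3})=O(h^{d-2})$ schedules.

\smallskip\noindent\emph{Case 2: $|b'|-|b|<w$ and $b'$ is not marked.}
The child of $b$ that leads to $b'$ is not light, so the other child is. Hence
the prefix of $b''$ of length $|b'|$ is marked. Apply Lemma~\ref{l:cut} to
every depth $m$, with both its parameters $w$ and $L$ equal to $1$. Let $\chi$
be the indicator of the marked events, and use the array with two symbols, two
columns, and four rows. The choice $m=|b'|$ handles the tuple. This uses
$h\cdot O(h^{d-3})$ schedules.

\smallskip\noindent\emph{Case 3: $b'$ is marked.}
For $1\le j\le Lw$, let $Z_j$ be the set of marked events that have exactly $j$
marked prefixes, counting the event itself. This is an antichain, so we can
give its events distinct names in $\Bin^L$.

Choose $j$, a depth $1\le l\le h$, a position $i\in[L]$, and a bit $e$. Let
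$Z'$ consist of the events in $Z_j$ that have depth at most $l$ and whose name
has $e$ in position $i$. Let $Z''$ consist of the events of depth $l$ with no
prefix in $Z'$. Then $Z'$ and $Z''$ are disjoint, and their union is an
antichain. Choose $k',k''\ge2$ with $k'+k''=d$, and maps $f'\in\Pat_{k',1}$ and
$f''\in\Pat_{k'',1}$. Glue $f'$ at all events of $Z'$ and $f''$ at all events
of $Z''$. The number of phase maps obtained is
\[
O\bigl(Lw\cdot h\cdot L\cdot h^{k'-2}\cdot h^{k''-2}\bigr)=O(L^7h^{d-3}).
\]

Given the tuple, take $j$ with $b'\in Z_j$ and take $l=|b''|$. The event $b''$
has at most one prefix in $Z_j$, and this prefix is not $b'$. So we can choose
$i$ and $e$ such that $b'\in Z'$ and $b''\in Z''$. Finally, choose $f'$ and
$f''$ to realize $(b')^{-1}A'$ and $(b'')^{-1}A''$. The glued map has
$f(a_t)=t$ for all $t\in[d]$. \qed
\end{proof}

\section{From hitting families to random testing}
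\label{s:random}

It remains to construct the distribution in Theorem~\ref{th:random}. Here
independent coin tosses can replace the covering array.

Consider $\T^h$ first. With probability $1/2$, or always if $d=3$, output a
uniformly random schedule from the family of Lemma~\ref{l:nonsplit}. This hits
each admissible non-split tuple with probability $\Om(h^{-(d-2)})$.

Otherwise choose $m\in[h]$ and $k\in\{2,\dots,d-2\}$ uniformly, and then choose
$f'\in\Pat_{k,1}$ and $f''\in\Pat_{d-k}$ uniformly. At each event of depth $m$,
glue $f'$ or $f''$ according to an independent fair coin. An admissible split
tuple is hit if $m=|b'|$, $k=k'$, both maps realize the required requests, and
two particular coins fall the right way. This has probability
\[
\Om\bigl(h^{-1}\cdot h^{-(k'-2)}\cdot h^{-(k''-1)}\bigr)=\Om(h^{-(d-2)}).
\]

Every tree of height at most $h$ is contained in $\T^h_\Deg$ for some $\Deg$.
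So Lemma~\ref{l:degree}(b), followed by restriction of the schedule, completes
the proof of Theorem~\ref{th:random}. \qed

\smallskip
In particular, $O(h^{d-2}\log(2/\varepsilon))$ independent runs hit any fixed
admissible tuple with probability at least $1-\varepsilon$. This number does
not depend on the size or the outdegree of the tree.

\section{Conclusions}

The size of optimal $d$-hitting families for complete trees grows with exponent
$d-2$ in the height. The exact order is $h^{d-2}$ for the worst tree with
$h^{d-2}\le n\le2^{h^{1/7}}$, and the optimal guarantee of a random schedule is
of order $h^{-(d-2)}$.

We have not decided whether $\hit_d(\T^h)=\Th(h^{d-2})$ for $d\ge4$. Our upper
bound loses a factor of $\log h$ in the sum over the depths $m$, and the rest
in Lemma~\ref{l:arrays}(a). Covering arrays with $v$ symbols, $2^v$ columns,
and $O(v^2)$ rows would therefore give $O(h^{d-2}\log h)$. On the other side,
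Theorem~\ref{th:random} shows that a larger lower bound cannot come from
exhibiting tuples that are pairwise incompatible. We have also not determined
the worst case for trees with $n$ much smaller than $h^{d-2}$.

\appendix

\section{Covering arrays}
\label{a:arrays}

Write $v=2^s$. Call a family of $\F_2$-linear maps
$\phi\colon\F_2^L\to\F_2^s$ \emph{complete} if, for every $z\ne0$ and every
$c\in\F_2^s$, some member has $\phi(z)=c$. Let $N(L,s)$ be the least size of a
complete family. The maps $z\mapsto z_ic$, for $i\in[L]$ and $c\in\F_2^s$, show
that $N(L,s)\le L2^s$.

A complete family gives a covering array with $2^sN(L,s)$ rows. The row indexed
by $(\phi,a)$, where $a\in\F_2^s$, has the entry $\phi(u)+a$ in column
$u\in\F_2^L$. To obtain symbols $c,c'$ in columns $u\ne u'$, choose $\phi$ with
$\phi(u+u')=c+c'$ and put $a=c+\phi(u)$. It therefore suffices to bound
$N(L,s)$.

\subsection{Proof of Lemma~\ref{l:arrays}(a)}

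Let $D=\lceil\sqrt s\,\rceil$ and $M=2^D$. The box $\{0,\dots,M-1\}^D$ has at
least $2^s\ge L$ points. Choose distinct points $p_i$ in it for $i\in[L]$, and
also distinct points $q_c$ for $c\in\F_2^s$. For $t\in\{0,\dots,2M-2\}^D$ and
an integer $0\le r<DM^2$, define
\[
\phi_{t,r}(z)=\sum_{(i,c)\,:\;p_i+q_c=t,\ \|q_c\|^2=r} z_i\,c,
\]
where $\|\cdot\|$ is the Euclidean norm. The number of these maps is at most
\[
(2M)^D\cdot DM^2=D\,2^{D^2+3D}\le2^{s+6\sqrt s+4}.
\]

Given $z\ne0$ and $c$, choose $i$ with $z_i=1$ so that $\langle p_i,q_c\rangle$
is as large as possible. Put $t=p_i+q_c$ and $r=\|q_c\|^2$. Suppose that a pair
$(i',c')$ with $z_{i'}=1$ occurs in the sum. Then $q_{c'}=q_c+p_i-p_{i'}$, and
so
\[
0=\|q_{c'}\|^2-\|q_c\|^2=2\langle p_i-p_{i'},q_c\rangle+\|p_i-p_{i'}\|^2 .
\]
Both terms on the right are nonnegative. Hence $i'=i$ and $c'=c$, so
$\phi_{t,r}(z)=c$. The family is complete. \qed

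\subsection{Proof of Lemma~\ref{l:arrays}(b)}

Let $\rho(L)$ be the supremum of $N(L,s)/2^s$ over all $s\ge1$ with
$2^s\ge L^5$. We know that $\rho(L)\le L$, and we must show that $\rho$ is
bounded. Fix such an $s$ and put
\[
\kappa=\lceil1.1\log L\rceil,\qquad Q=2^\kappa,\qquad
\delta=\lceil\sqrt{2L}\,\rceil,\qquad L'=\kappa\delta .
\]
Then $L^{1.1}\le Q\le2L^{1.1}$. There is an absolute constant $L_0$ such that,
for $L\ge L_0$,
\begin{gather*}
\delta\le Q,\qquad s\ge3\kappa,\qquad L'\le L^{0.55}\le L/2,\\
2^{s-2\kappa}\ge L^{2.8}/4\ge (L')^5,\qquad
(L+\kappa\delta^2)/Q\le L^{-0.05}.
\end{gather*}
We claim that for $L\ge L_0$,
\begin{equation}
\label{eq:rec}
N(L,s)\le Q^2\,N(L',s-2\kappa)+(L+\kappa\delta^2)\,2^s/Q .
\end{equation}
This gives $\rho(L)\le\rho(L')+L^{-0.05}$. Iterate until the argument drops
below $L_0$. The argument at least halves in each step, so the added terms are
bounded by a geometric series, and $\rho(L)\le L_0+O(1)$.

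\heading{Proof of~\eqref{eq:rec}.}
Let $\F$ be the field with $Q$ elements, and fix a set $S\subseteq\F$ of size
$\delta$. Since $\delta(\delta+1)/2\ge L$, we can identify $\F_2^L$ with a
space of polynomials $z\in\F_2[X,Y]$ of total degree less than $\delta$.
Identify $\F_2^s$ with $\F^3\times\F_2^{s-3\kappa}$. We cover the pairs $(z,c)$
with $z\ne0$ by three groups of maps.

\smallskip\noindent\emph{First group.}
There are $2^s/Q$ targets $c$ whose first $\F$-coordinate is zero. For these
use the maps $z\mapsto z_ic$, of which there are $L2^s/Q$. Every other target
has the form
\[
c=(\mu,\ \mu\alpha,\ \mu\beta,\ c')
\qquad\text{with } \mu,\alpha,\beta\in\F,\ \mu\ne0 .
\]
We associate with it the line $Y=\alpha X+\beta$.

\smallskip\noindent\emph{Second group.}
Suppose that the polynomial $z(X,\alpha X+\beta)$ is nonzero. It has degree
less than $\delta$, so it is a nonzero vector of $L'$ bits that depends
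$\F_2$-linearly on $z$. The target lies in the subspace
\[
\{(\nu,\nu\alpha,\nu\beta,c''):\nu\in\F,\ c''\in\F_2^{s-3\kappa}\},
\]
which has dimension $s-2\kappa$ over $\F_2$. For each $(\alpha,\beta)$, compose
the restriction to the line with a smallest complete family from $\F_2^{L'}$ to
this subspace. This uses $Q^2N(L',s-2\kappa)$ maps.

\smallskip\noindent\emph{Third group.}
Suppose that $z(X,\alpha X+\beta)=0$. In $\F[X,Y]$ we can write
\[
z=(Y+\alpha X+\beta)^e\,\tilde z,
\qquad 1\le e<\delta,\qquad \tilde z(X,\alpha X+\beta)\ne0 .
\]
The last polynomial has degree less than $\delta$. So there is an $x\in S$ such
that, with $y=\alpha x+\beta$, the value $\lambda=\tilde z(x,y)$ is nonzero.
The homogeneous part of degree $e$ of $z(x+X,y+Y)$ is then
$\lambda(Y+\alpha X)^e$.

Let $r$ be the largest power of two dividing $e$. Then
$(Y+\alpha X)^e=(Y^r+\alpha^rX^r)^{e/r}$ with $e/r$ odd. Hence the coefficients
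of $Y^e$ and $X^rY^{e-r}$ in $z(x+X,y+Y)$ are $\lambda$ and $\lambda\alpha^r$.

For an arbitrary input $z$, let $u(z)$ and $u'(z)$ be the $r$th roots of the
coefficients of these two monomials in $z(x+X,y+Y)$. Taking $r$th roots is an
automorphism of $\F$, so $u$ and $u'$ are $\F_2$-linear maps. They depend only
on $(e,x,y)$. For our particular $z$,
\[
u(z)\ne0,\qquad u'(z)=\alpha\,u(z),\qquad y\,u(z)+x\,u'(z)=\beta\,u(z).
\]
Put $\nu=\mu/u(z)$. Among the $\kappa$ coordinate functionals of $\F$ over
$\F_2$, in a fixed basis, choose one $\theta$ with $\theta(\mu)=1$. The
$\F_2$-linear map
\[
\bigl(\nu u,\ \ \nu u',\ \ \nu(yu+xu'),\ \ \theta(\nu u)\,c'\bigr)
\]
sends $z$ to $c$. It is determined by $(e,x,y,\nu,\theta,c')$, so the third
group needs at most
\[
\delta\cdot\delta\cdot Q\cdot Q\cdot\kappa\cdot2^{s-3\kappa}
=\kappa\delta^2\,2^s/Q
\]
maps. Adding the three groups proves~\eqref{eq:rec}. \qed

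\section{Reductions between trees}
\label{a:reductions}

\subsection{Proof of Lemma~\ref{l:degree}}

Let $\eta$ map the $\Deg$ letters to $\Bin^c$. Applied letter by letter, it
maps $\T^h_\Deg$ to $\T^{ch}$, and $x<y$ implies $\eta(x)<\eta(y)$. Any
schedule for $\T^{ch}$ therefore pulls back to a schedule for $\T^h_\Deg$: sort
the events by the positions of their images, and break ties arbitrarily.

Given an admissible $d$-tuple, record for each incomparable pair of its events
the two letters at their first difference. Call $\eta$ \emph{good} for the
tuple if it separates each recorded pair of letters. In that case incomparable
events have incomparable images, so the image of the tuple is an admissible
$d$-tuple. If a schedule hits the image, its pullback hits the original tuple.

A uniformly random $\eta$ is good with probability at least
$1-\binom d2/2^c>1/2$, which proves (b). There are at most $\Deg^{d^2}$
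possible records. By the union bound, some collection of
$\lceil d^2\log\Deg\rceil$ maps contains a good one for every record. Pulling
back a smallest $d$-hitting family for $\T^{ch}$ along each of them proves (a).
\qed

\subsection{Proof of Lemma~\ref{l:kraft}}

We use Kraft's theorem~\cite[Chapter~5]{CT}: if positive integers $\ell_j$
satisfy $\sum_j\Deg^{-\ell_j}\le1$, then there are strings of lengths $\ell_j$
over $\Deg$ letters none of which is a prefix of another.

Let $n_x$ be the number of events in the subtree of $x$. For a child $y$ of
$x$, put $\ell_y=\lceil\log(n_x/n_y)/\log\Deg\rceil\ge1$. Summing over the
children of $x$ gives $\sum_y\Deg^{-\ell_y}\le\sum_yn_y/n_x<1$. So we can label
these children with prefix-free strings of lengths $\ell_y$.

Map each event to the concatenation of the labels on its path from the root.
This map preserves both order and incomparability. Along a path the logarithms
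telescope, and rounding adds less than $1$ per edge. Every image thus has
length at most $h+\log n/\log\Deg$. \qed

\end{document}
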